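# EFFICIENT NONPARAMETRIC ESTIMATION OF MULTIVARIATE VOLATILITY FROM ASYNCHRONOUS OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

We determine how accurately the volatility matrix of a continuous semi-martingale can be estimated when its components are observed at different times. We obtain the semiparametric efficiency bound in every dimension and construct an estimator which attains it. For Poisson and other mixing sampling schemes, integrated co-volatilities and Fourier coefficients are estimated efficiently for every nondegenerate càdlàg volatility process, however rough and with arbitrary leverage. The same construction attains the exact minimax constant for the instantaneous volatility matrix. For continuous semi-martingale volatility it also yields efficient estimators of nonlinear functionals. The Hayashi–Yoshida estimator is inefficient in general, although on a lagged regular grid it becomes locally minimax at zero correlation once the Hölder exponent of the volatility drops below 1/2.

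*AMS subject classifications.* Primary 62G05, 62G20; secondary 60F05, 62P20.

*Key words and phrases.* Asynchronous observations, co-volatility, semiparametric efficiency, Pinsker constant, rough volatility.

**1. Introduction.** Different assets trade at different instants. Malliavin and Mancino [16] showed that their volatility matrix $\Sigma(t)$ can nevertheless be recovered as a function of time, with no parametric model and no alignment of the data. This paper determines how much information such data contain about $\Sigma$, and shows how to extract all of it.

Let $n$ be the order of the number of observations. Efficiency is understood for synchronous data [4, 13], and bounds are available for one irregularly sampled asset [23]. It is also understood under Gaussian microstructure noise [2, 12], where the rate falls to $n^{1/4}$ and asynchronicity disappears from the limit. The theorems of [16] concern the noise-free model, in which asynchronicity matters at first order. For that model the literature leaves three gaps.

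*First*, to our knowledge there is no nonparametric benchmark. The estimator of Hayashi and Yoshida [10, 11] converges at rate $\sqrt n$ and is sometimes described as efficient, for example in [2]. In parametric models for two assets, however, the quasi-likelihood estimator of [19] can have a much smaller variance, and it is efficient there [18]. These results do not tell us whether the gain depends on the parametric assumption.

*Second*, the Fourier estimator is biased under asynchronous sampling when all frequencies are used [5], and it loses in rate when they are cut. For nonlinear functionals, such as integrated correlations, the limit theorems of [3] accordingly have either a bias or a rate slower than $\sqrt n$.

*Third*, likelihood methods treat the volatility as constant, either globally [24] or on short blocks [17]. On an irregular grid they weight time unevenly, and controlling the resulting error has required regularity of $\Sigma$. Empirical work suggests that volatility is rough [8].

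We address all three points. The sampling scheme determines a positive operator $\mathcal I(t,S)$ on symmetric matrices. We construct an estimator $\widehat\Sigma(t)$ such that $\sqrt n\int_0^1\langle g,\widehat\Sigma-\Sigma\rangle\,dt$ is asymptotically mixed normal with variance

$$V(g)=\int_0^1\big\langle g(t),\mathcal I(t,\Sigma(t))^{-1}g(t)\big\rangle\,dt,\tag{1}$$

and we prove that (1) cannot be improved. The limit theorem needs either some randomness in the sampling times or some regularity of $\Sigma$, but not both. A Fourier sum of $\widehat\Sigma$ estimates the whole path with the exact minimax constant.

Several ingredients are classical. On each block we use Rao's quadratic unbiased estimator [22], which is a Fisher scoring step [1]. Blocking with estimated weights follows [2, 17], and the jackknife for nonlinear functionals follows [15]. The main new step is the control of the uneven weighting. Cutting a block, or adding an observation, perturbs the relevant operator by bounded rank, as in the theory of the integrated density of states [20]. We deduce that random sampling averages the weighting error away, with no rate assumed for the modulus of continuity of $\Sigma$.

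Section 2 defines the information operator and Section 3 the estimator. Section 4 gives the limit theorems, and Section 5 the lower bounds and the comparison with Hayashi–Yoshida. Section 6 discusses the scope of the results. All proofs are collected in Section 7.

**2. Information in asynchronous observations.** Let $\mathbb S$ be the space of symmetric $d\times d$ matrices with $\langle A,B\rangle=\operatorname{tr}(AB)$, and let $\mathbb S_+$ be the positive definite cone. We write $\|\cdot\|_q$ for the norm of $L^q(P)$, $\|\cdot\|_\infty$ for the supremum over time, and $O(n^{-\infty})$ for a quantity smaller than every power of $1/n$.

On a filtered space satisfying the usual conditions, the $d$ log-prices follow

$$dp(t)=b(t)\,dt+\sigma(t)\,dW(t),\qquad \Sigma=\sigma\sigma^\top,\qquad 0\le t\le1 .$$

**(H)** The processes $b,\sigma$ are progressively measurable, $\int_0^1|b|^2dt<\infty$ a.s., and $\Sigma$ is càdlàg with values and left limits in $\mathbb S_+$.

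Each asset is observed on a finite set of times which depends on $n$ and contains 0 and 1. These sets form the *design*. The designs may be deterministic or random, and their whole sequence is independent of $\mathcal F_1$. Let $\nu(J)$ count the observations in an interval $J$. Let $\ell(t)$ be the length of the longest observation interval, of any asset, whose closure contains $t$.

A *return* $Y_r$ is the increment of an asset $j_r$ over the half-open interval $I_r$ between two of its consecutive observation times. It *lies in* $J$ if both times belong to $J$. For a bounded measurable $\mathbb S$-valued function $\Delta$, define a matrix indexed by the returns lying in $J$:

$$G_J(\Delta)_{rs}=\int_{I_r\cap I_s}\Delta^{j_rj_s}(t)\,dt .$$

For $S\in\mathbb S_+$ define $F_J(S;\Delta)\in\mathbb S$ by

$$\langle H,F_J(S;\Delta)\rangle=\tfrac12\operatorname{tr}\big[G_J(S)^{-1}G_J(H)G_J(S)^{-1}G_J(\Delta)\big],\qquad H\in\mathbb S.\tag{2}$$

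The operator $\mathbf I_J(S):H\mapsto F_J(S;H)$ on $\mathbb S$ is the Fisher information of these returns when $b=0$ and $\Sigma\equiv S$.

LEMMA 2.1. *Let $S,S'$ lie in a compact set $\mathcal K\subset\mathbb S_+$ and let $\|\Delta\|_\infty\le1$. For every design, with $C$ depending only on $d$ and $\mathcal K$:*

(a) $|F_J(S;\Delta)|\le C\nu(J)$ *and* $|F_J(S;\Delta)-F_J(S';\Delta)|\le C\nu(J)|S-S'|$;

(b) $|F_{J\cup J'}(S;\Delta)-F_J(S;\Delta)-F_{J'}(S;\Delta)|\le C$ *for disjoint adjacent intervals $J,J'$;*

(c) *adding or deleting one observation changes $F_J(S;\Delta)$ by at most $C$.*

The following assumption is in force throughout Sections 3–5.

**(A)** (i) For every $q$, $\ \sup_{n,t}E\big[\nu([t,t+1/n])^q+(n\ell(t))^q\big]<\infty$.

(ii) There is a continuous function $\mathcal I(t,S)$ such that, for every $S\in\mathbb S_+$ and whenever $h\to0$ and $nh\to\infty$,

$$\sup_{t\le 1-h}E\big|(nh)^{-1}\mathbf I_{[t,t+h)}(S)-\mathcal I(t,S)\big|\to0 .$$

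Part (ii) plays the role of condition [A3] in [18, 19]. By Lemma 2.1, (A) holds for every periodic pattern of observation times rescaled by $1/n$. For random designs we use a condition which involves the observation times only.

**(M)** Condition (A)(i) holds, together with the following.

(i) The $\beta$-mixing coefficient between the designs on $[0,t]$ and on $[t+x/n,1]$ is at most $C_qx^{-q}$, for all $q,n,t$ and $x\ge1$.

(ii) For each $t$ there is a stationary $d$-variate point process $\Pi_t$ on $\mathbb R$ with this property: on every interval $J\subset[0,1]$ with $t\in\bar J$, the design can be coupled with $n^{-1}\Pi_t$ so that their symmetric difference has expected size at most $C(1+n|J|^2)$.

For example, (M) holds for Poisson sampling with positive Lipschitz intensities $n\lambda_j(t)$. It also holds for any rescaled stationary point process with the stated moments and mixing rate. The trading times of different assets may be dependent and may coincide.

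THEOREM 2.2. *Condition* (M) *implies* (A). *Moreover, uniformly over $S\in\mathcal K$, intervals $J$ with $n|J|\ge1$, points $t\in\bar J$ and deterministic $\Delta$,*

$$\Big|EF_J(S;\Delta)-n\,\mathcal I(t,S)\int_J\Delta\Big|\le C(1+n|J|^2)\|\Delta\|_\infty,\tag{3}$$

$$\|F_J(S;\Delta)-EF_J(S;\Delta)\|_q\le C_q\sqrt{n|J|}\,\|\Delta\|_\infty .\tag{4}$$

Neither bound requires any continuity of $\Delta$.

**3. The estimator of instantaneous co-volatility.** Choose an integer $m$ with $c\sqrt n\le m\le n^{1-c}$ for some $c>0$. Put $h=1/m$, $L=nh$ and $a_k=kh$, and consider the cells $B_k=[a_k,a_{k+1})$, $0\le k<m$. A subscript $k$ refers to the cell $B_k$.

We first need a pilot estimator. The Hayashi–Yoshida statistic of the returns lying in $B_k$ is

$$\mathrm{HY}_k^{ij}=\sum_{j_r=i,\ j_s=j}Y_rY_s\,1_{\{I_r\cap I_s\ne\emptyset\}} .$$

Set $S_k=h^{-1}\mathrm{HY}_{k-2}$ if $k\ge2$ and this matrix is positive definite. Otherwise set $S_k=\mathrm{Id}$.

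Let $E_k$ be the event that every asset is observed in both the first and the last quarter of $B_k$. With $Y$ the vector of returns lying in $B_k$, define $U_k\in\mathbb S$ and, on $E_k$, the estimate $\widehat\Sigma_k$ by

$$\langle H,U_k\rangle=\tfrac12Y^\top G_k(S_k)^{-1}G_k(H)G_k(S_k)^{-1}Y,\qquad \widehat\Sigma_k=\mathbf I_k(S_k)^{-1}U_k .\tag{5}$$

Off $E_k$ set $\widehat\Sigma_k=\mathrm{Id}$. Finally let $\widehat\Sigma(t)=\widehat\Sigma_k$ for $t\in B_k$. The law of the design is not used.

As in [16], the path is reconstructed by a weighted Fourier sum,

$$\widehat\Sigma^\lambda(t)=\sum_{l\in\mathbb Z}\lambda_l\,c_l(\widehat\Sigma)e^{2\pi ilt},\qquad c_l(f)=\int_0^1f(s)e^{-2\pi ils}ds .\tag{6}$$

The following lemmas are stated in a bounded setting, to which the general case will be reduced.

**(B)** Condition (H) holds, $b=0$ and $\kappa^{-1}\le\Sigma(t)\le\kappa$ for a constant $\kappa$. The pilot is reset to $\mathrm{Id}$ whenever it falls outside $\mathcal K=\{S:(2\kappa)^{-1}\le S\le2\kappa\}$.

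Let $\bar\Sigma_k$ be the mean of $\Sigma$ over $B_k$, and let $\bar\Sigma$ be the corresponding step function. Let $\omega_k$ be the oscillation of $\Sigma$ over $[a_{k-2}\vee0,a_{k+1}]$, and put $w_k=\|\omega_k\|_2$. On $E_k$ write

$$\widehat\Sigma_k-\bar\Sigma_k=\xi_k+\rho_k,\qquad \rho_k=\mathbf I_k(S_k)^{-1}F_k(S_k;\Sigma-\bar\Sigma_k),\tag{7}$$

and set $\xi_k=\rho_k=0$ off $E_k$. The term $\xi_k$ is the statistical error and $\rho_k$ is the weighting error. Enlarge the filtration by making all designs known at time 0, and let $\mathcal G_k$ be the resulting $\sigma$-field at time $a_k$.

LEMMA 3.1. *The operator $\mathcal I(t,S)$ is positive definite, and so is $\mathbf I_k(S)$ on $E_k$. Moreover $\max_kP(E_k^c)=O(n^{-\infty})$. Under* (B) *there are variables $D_k$, depending only on the design in $B_k$ and with all moments bounded uniformly in $k$ and $n$, such that*

$$1_{E_k}\sup_{S\in\mathcal K}|\mathbf I_k(S)^{-1}|\le \frac{CD_k}{L},\qquad |\rho_k|\le CD_k\omega_k,\qquad \|h^{-1}\mathrm{HY}_k-\bar\Sigma_k\|_q\le \frac{C_q}{\sqrt L}.$$

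LEMMA 3.2. *Assume* (B).

(a) $E[\xi_k|\mathcal G_k]=0$, *and* $E[|\xi_k|^q|\mathcal G_k]\le C_q(D_k/L)^{q/2}$ *for $q\ge2$.*

(b) *There is a sequence $\varepsilon_n\to0$, depending only on $\kappa$, $m$ and the law of the design, such that for $k\ge2$*

$$E\big|L\operatorname{Cov}(\xi_k|\mathcal G_k)-\mathcal I(a_k,\Sigma(a_k))^{-1}\big|\le\varepsilon_n+Cw_k .$$

*The same bound holds with $1_{E_k}\mathbf I_k(S_k)^{-1}$ in place of the conditional covariance.*

(c) *If $Z$ is a square integrable martingale with increments $\delta_kZ=Z(a_{k+1})-Z(a_k)$, then $\sqrt n\,h\sum_kE\big|E[\xi_k\,\delta_kZ|\mathcal G_k]\big|\to0$.*

LEMMA 3.3. *Under* (B) *and* (M), *for all deterministic $g_k\in\mathbb S$,*

$$\Big\|\sum_k\langle g_k,\rho_k\rangle\Big\|_2\le\frac{C}{\sqrt L}\Big(\sum_k|g_k|^2w_k^2\Big)^{1/2}+C\sum_k|g_k|\Big(\frac{w_k}L+\frac1{n^2}\Big).$$

**4. Limiting distribution.** The first theorem covers integrated co-volatilities, and also the Fourier coefficients of $\Sigma$.

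THEOREM 4.1. *Assume* (H) *and one of the following:*

(a) *the design satisfies* (M), *and $m\asymp\sqrt n$;*

(b) *$\Sigma$ is the sum of a semi-martingale and a process with $\alpha$-Hölder paths, where $1/2<\alpha\le1$, and $m^\alpha/\sqrt n\to\infty$.*

*Then, for every Lipschitz function $g:[0,1]\to\mathbb S$,*

$$\sqrt n\int_0^1\langle g(t),\widehat\Sigma(t)-\Sigma(t)\rangle\,dt$$

*converges stably in law to a centered mixed Gaussian variable with variance $V(g)$. With $g_k=\int_{B_k}g$, the statistic $n\sum_k1_{E_k}\langle g_k,\mathbf I_k(S_k)^{-1}g_k\rangle$ converges in probability to $V(g)$.*

In case (a) the volatility may jump, may have any Hurst index, and may depend on $W$ in any adapted way.

THEOREM 4.2. *Assume* (H). *Fix $t\in(0,1)$ and $\gamma\in(0,1)$, and suppose that $\sup_{s\neq t}|\Sigma(s)-\Sigma(t)|/|s-t|^\gamma<\infty$ a.s. Take the Fejér weights $\lambda_l=(1-|l|/N)_+$, with integers $N$ such that $N/m\to0$ and $N^{1+2\gamma}/n\to\infty$. Then*

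$$\sqrt{3n/(2N)}\;\mathcal I(t,\Sigma(t))^{1/2}\big(\widehat\Sigma^\lambda(t)-\Sigma(t)\big)$$

*converges in law to the standard Gaussian distribution on $\mathbb S$.*

Now let $\varphi$ be a $C^3$ function on $\mathbb S_+$, extended by zero elsewhere. Correlations and regression coefficients are examples. For even $m$ put

$$\widehat\varphi=h\sum_{k\text{ even}}\Big[4\varphi\Big(\frac{\widehat\Sigma_k+\widehat\Sigma_{k+1}}2\Big)-\varphi(\widehat\Sigma_k)-\varphi(\widehat\Sigma_{k+1})\Big].$$

THEOREM 4.3. *Assume* (H), *and let $\Sigma$ be a continuous semi-martingale. If $m/\sqrt n\to\infty$ and $m/n^{2/3}\to0$, then $\sqrt n\big(\widehat\varphi-\int_0^1\varphi(\Sigma)\,dt\big)$ converges stably in law to a centered mixed Gaussian variable with variance $V(\nabla\varphi(\Sigma))$.*

**5. Efficiency and comparison with the Hayashi–Yoshida estimator.** As in [2], lower bounds are formulated in the submodel where $b=0$, $p(0)=0$ and $\Sigma$ is deterministic. An estimator is any function of the design and the observed prices. Fix a continuous function $\Sigma_0:[0,1]\to\mathbb S_+$, and write $\mathcal I_0(t)=\mathcal I(t,\Sigma_0(t))$. In statements about quadratic risk, our estimator is used with the pilot restricted as in (B).

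Let $\theta(\Sigma)$ be either $\int\langle g,\Sigma\rangle dt$ or $\int\varphi(\Sigma)dt$. In the second case put $g=\nabla\varphi(\Sigma_0)$. Let $V_0$ be the value of (1) at $\Sigma_0$.

THEOREM 5.1. *The experiments $\Sigma_{n,f}=\Sigma_0+f/\sqrt n$, indexed by Lipschitz functions $f:[0,1]\to\mathbb S$, are locally asymptotically normal with squared norm $\int\langle f,\mathcal I_0f\rangle dt$. The limit law of any regular estimator of $\theta$ is a convolution of $\mathcal N(0,V_0)$ with another law. For arbitrary estimators $T_n$ and any continuous nondecreasing loss $u\ge0$,*

$$\sup_{\mathcal H}\liminf_n\max_{f\in\mathcal H}E_{\Sigma_{n,f}}u\big(\sqrt n\,|T_n-\theta(\Sigma_{n,f})|\big)\ge Eu\big(|\mathcal N(0,V_0)|\big),$$

*where $\mathcal H$ ranges over finite sets of directions. Under the hypotheses of Theorems 4.1 and 4.3, respectively, the estimators given there are regular with limit $\mathcal N(0,V_0)$, and hence efficient.*

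We turn to the whole path. For $\beta>0$ let $|f|_\beta^2=\sum_l|l|^{2\beta}|c_l(f)|^2$. Suppose that $|\Sigma_0|_\beta<\infty$, fix $\varrho>0$, and put

$$\Theta_n=\{\Sigma_0+f:\ f\text{ continuous},\ |f|_\beta^2\le \varrho,\ \|f\|_\infty\le1/\log n\}.$$

Writing $\operatorname{Tr}$ for the trace of an operator on $\mathbb S$, define $v$ and $N$ by

$$v=\int_0^1\operatorname{Tr}\mathcal I_0(t)^{-1}dt,\qquad N^{2\beta+1}=\frac{(\beta+1)(2\beta+1)}{2\beta}\,\frac{\varrho n}{v}.\tag{8}$$

THEOREM 5.2. *Under* (M), *for every $\beta>0$,*

$$\inf_T\sup_{\Sigma\in\Theta_n}E\int_0^1|T(t)-\Sigma(t)|^2dt\ \sim\ \frac{2\beta}{\beta+1}\,\frac{vN}{n}.$$

*This risk is attained by* (6) *with $m=\lceil\sqrt{nN}/\log n\rceil$, with $\lambda_l=1$ for $|l|\le\log N$, and with $\lambda_l=(1-|l/N|^\beta)_+$ otherwise.*

This is the analogue for asynchronous prices of Pinsker's theorem [21] and of its heteroscedastic version [7]. For $\beta=1$ the optimal weights are, apart from the lowest frequencies, the Fejér weights chosen in [16].

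REMARK 5.3. Let $d=2$ and $\Sigma\equiv\mathrm{Id}$, and let the assets be sampled by independent Poisson processes of rate $n$. The efficient asymptotic variance for $\int\Sigma^{12}dt$ is

$$\frac{3}{4(1-\log2)}\approx2.44,$$

whereas the Hayashi–Yoshida variance is $4$ [11]. That estimator therefore needs about 64% more data for the same accuracy. By Theorem 4.1(a), the gain requires no smoothness assumption.

Under (M), Lemmas 3.2 and 3.3 show that the variance (1) of a linear functional is attained uniformly over shrinking supremum-norm balls. On a deterministic grid this can fail. Let $d=2$ and $0<\vartheta<1$. Observe the first asset at the times $i/n$, and the second at $0$, $1$ and the times $(i+\vartheta)/n$. Put

$$\mathcal R_n(\alpha,\delta)=\inf_T\sup_{\|\Sigma-\mathrm{Id}\|_{C^\alpha}\le\delta}nE\Big(T-\int_0^1\Sigma^{12}dt\Big)^2 .$$

THEOREM 5.4. *As $\delta\to0$, both $\liminf_n\mathcal R_n(\alpha,\delta)$ and $\limsup_n\mathcal R_n(\alpha,\delta)$ tend to*

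$$\frac1{\vartheta^2+(1-\vartheta)^2}\quad\text{if }\tfrac12<\alpha\le1,\qquad\qquad 2\quad\text{if }0<\alpha<\tfrac12 .$$

*The first value is* (1), *and it is attained by our estimator. The second is attained by the Hayashi–Yoshida estimator.*

The two values differ unless $\vartheta=1/2$. In this local minimax sense, the exponent $1/2$ in Theorem 4.1(b) is sharp.

**6. Conclusions.** The operator $\mathcal I$ gives the best possible accuracy for integrated co-volatilities, for nonlinear functionals and for the volatility path. The block estimates (5) attain it in all three problems. We have assumed continuous prices, no microstructure noise, and sampling times independent of the prices and their volatility. The weights in Theorem 5.2 depend on $\beta$, $\varrho$ and $v$, and we have not studied their adaptive choice.

**7. Proofs.**

PROOF OF LEMMA 2.1. Matrix functions act on $L^2(\mathbb R;\mathbb R^d)$ by multiplication. Let $\Phi$ map the $r$th coordinate vector to the function $e_{j_r}1_{I_r}$, and let $\mathcal V_J$ be its range. The orthogonal projection on $\mathcal V_J$ has the form $\mathsf P=\bigoplus_j\mathsf P_j$, with one summand for each asset. We have $G_J(\Delta)=\Phi^*\Delta\Phi$.

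Put $R=R(S)=\Phi G_J(S)^{-1}\Phi^*$. This operator inverts $\mathsf PS\mathsf P$ on $\mathcal V_J$, and $S^{1/2}RS^{1/2}$ is the orthogonal projection on $S^{1/2}\mathcal V_J$. Hence

$$c\,\mathsf P\le R\le C\,\mathsf P,\qquad RSR=R,\qquad R(S)-R(S')=R(S)(S'-S)R(S').\tag{9}$$

If $\mathcal V_J$ is enlarged by $s$ dimensions, then $R$ changes by an operator of rank $s$ and bounded norm. These facts remain true when $S$ is a measurable $\mathcal K$-valued function of time.

By (2), $\langle H,F_J(S;\Delta)\rangle=\frac12\operatorname{tr}(RHR\Delta)$. A trace is bounded by the rank times the norm, so (a) follows from (9). One extra observation enlarges $\mathcal V_J$ by at most one dimension, which gives (c). Finally, $\mathcal V_J\oplus\mathcal V_{J'}$ has codimension at most $d$ in $\mathcal V_{J\cup J'}$. Its operator $R$ is the direct sum of those for $J$ and $J'$, because the supports are disjoint. This gives (b). □

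PROOF OF THEOREM 2.2. We may suppose that $\|\Delta\|_\infty\le1$, and we omit $S$ from the notation.

Consider first the stationary design $\Pi_t$, whose intensity is finite by (M)(ii) and (A)(i). By Lemma 2.1, the function $T\mapsto E\mathbf I_{[0,T)}$ is locally bounded and additive up to a bounded error. Therefore the limit

$$\mathcal I(t,S)=\lim_{T\to\infty}T^{-1}E\mathbf I_{[0,T)}$$

exists. Let $\Delta$ vanish outside $[0,x)$. Lemma 2.1(b) and stationarity give

$$|EF_{[0,T)}(\Delta(\cdot-s))-EF_{[0,x)}(\Delta)|\le C,\qquad 0\le s\le T-x .$$

Integrate over $s$. The function $\int_0^{T-x}\Delta(\cdot-s)ds$ is bounded by $x$, and it equals the constant $\int\Delta$ on $[x,T-x]$. By linearity and Lemma 2.1(a),(b),

$$\int_0^{T-x}EF_{[0,T)}(\Delta(\cdot-s))\,ds=E\mathbf I_{[0,T)}\int\Delta+O(1)\qquad(T\to\infty).$$

Dividing by $T-x$ and letting $T\to\infty$, we find $|EF_{[0,x)}(\Delta)-\mathcal I(t,S)\int\Delta|\le C$. Expression (2) is invariant under rescaling time. The coupling in (M)(ii) and Lemma 2.1(c) now give (3).

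For (4), bisect $J$ repeatedly until the pieces have length in $[1/n,2/n)$. Then $F_J$ is the sum of $F_K$ over the final pieces $K$, plus the sum of the defects $F_K-F_{K'}-F_{K''}$ over all bisections $K=K'\cup K''$. The defects are bounded, and the final terms have bounded moments of every order. Each term depends only on the design in its own interval.

The $2^i$ terms of generation $i$ thus form a sequence whose mixing coefficients decay faster than every power, uniformly in $i$. The moment inequality for mixing sequences [6, Section 1.4.1, Theorem 2] bounds the $L^q$ norm of their centered sum by $C_q2^{i/2}$. Summing over $2^i\le n|J|$ proves (4).

Taking $\Delta$ constant in (3) and (4) gives the convergence in (A)(ii). Applying (3) at both endpoints of a fixed interval and letting $n\to\infty$ shows that $\mathcal I$ is Lipschitz in $t$, uniformly on $\mathcal K$. It is Lipschitz in $S\in\mathcal K$ by Lemma 2.1(a). □

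PROOF OF LEMMA 3.1. Summing over the returns in $B_k$, put

$$\Gamma_k=\frac nh\sum_r|I_r|^2\le\frac{dn}h\int_{B_k}\ell(t)\,dt,\qquad D_k=(1+\Gamma_k)\Big(1+\frac{\nu(B_k)}L\Big).$$

These variables have bounded moments by (A)(i). On $E_k^c$ we have $\ell\ge h/4$ at the midpoint of the first or last quarter of $B_k$. Since $L\ge n^c$, it follows that $P(E_k^c)=O(n^{-\infty})$.

Fix two assets $i,j$, and let $\sum'$ run over their overlapping pairs of returns in $B_k$. Assign each pair to its longer interval. The intervals assigned to $I_r$ have total length at most $3|I_r|$, so

$$\sum\nolimits'|I_r||I_s|\le3h\Gamma_k/n .\tag{10}$$

On $E_k$ we have $\sum'|I_r\cap I_s|\ge h/2$. The Cauchy–Schwarz inequality then gives

$$\operatorname{tr}(\mathsf P_i\mathsf P_j)=\sum\nolimits'\frac{|I_r\cap I_s|^2}{|I_r||I_s|}\ge\frac{L}{12\Gamma_k}.$$

By (9), for $S$ in a compact subset of $\mathbb S_+$,

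$$\langle H,\mathbf I_k(S)H\rangle\ge c\operatorname{tr}(\mathsf PH\mathsf PH)=c\sum_{i,j}(H^{ij})^2\operatorname{tr}(\mathsf P_i\mathsf P_j)\ge \frac{c'L}{\Gamma_k}|H|^2 .\tag{11}$$

This proves the bound on $\mathbf I_k^{-1}$. With (A)(ii) it proves that $\mathcal I$ is positive definite, and with Lemma 2.1(a) it proves the bound on $\rho_k$.

By Itô's formula, $\mathrm{HY}_k^{ij}$ is the sum of two terms. The first is the integral of $\Sigma^{ij}$ over $B_k$, with end pieces of total length at most $\ell(a_k)+\ell(a_{k+1})$ removed. The second is a double stochastic integral whose kernel has squared $L^2$ norm at most $Ch\Gamma_k/n$, by (10). Conditionally on the design, two applications of the Burkholder and Minkowski inequalities bound its $L^q$ norm by $C_q(h\Gamma_k/n)^{1/2}$. The last assertion follows. □

Under (B), the events $E_k^c$ contribute $O(n^{-\infty})$ to every moment considered below, and we ignore them.

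PROOF OF LEMMA 3.2. Fix $A\in\mathbb S$ with $|A|=1$. Write $S=S_k$, $H=\mathbf I_k(S)^{-1}A$ and $Q=\frac12RHR$. The kernel $Q(t,s)$ is a $\mathcal G_k$-measurable step function. We have $\langle A,\widehat\Sigma_k\rangle=\langle H,U_k\rangle$ and $\operatorname{tr}(Q\Sigma)=\langle A,\bar\Sigma_k+\rho_k\rangle$. Itô's formula, applied to the products $Y_rY_s$, therefore gives

$$\langle A,\xi_k\rangle=2\int_{B_k}\phi(t)^\top dp(t),\qquad \phi(t)=\int_{a_k}^tQ(t,s)\,dp(s).\tag{12}$$

Since $RSR=R$,

$$2\operatorname{tr}(QSQS)=\tfrac12\operatorname{tr}(RHRH)=\langle A,\mathbf I_k(S)^{-1}A\rangle.\tag{13}$$

Hence $\iint|Q|^2\le CD_k/L$. Burkholder's inequality gives

$$E[|\phi(t)|^q|\mathcal G_k]\le C_q\Big(\int|Q(t,s)|^2ds\Big)^{q/2}.\tag{14}$$

A second application, together with Minkowski's inequality, proves (a).

The conditional variance of (12) is $4E[\int\phi^\top\Sigma\phi\,dt|\mathcal G_k]$. Replace $\Sigma(t)$ by $S$, using (14) with $q=4$. Then apply the Itô isometry to $\phi$ and replace $\Sigma(s)$ by $S$. The result is (13), and the total error is at most

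$$\frac{CD_k}{L}\,E\Big[\sup_{B_k}|\Sigma-S_k|^2\Big|\mathcal G_k\Big]^{1/2}.$$

For $k\ge2$, Lemma 3.1 gives $\|\sup_{B_k}|\Sigma-S_k|\|_2\le C(w_k+L^{-1/2})$. Next, (A), Lemma 2.1(a) and a finite net in $\mathcal K$ yield

$$\max_k\Big\|\sup_{S\in\mathcal K}|L^{-1}\mathbf I_k(S)-\mathcal I(a_k,S)|\Big\|_2\to0 .$$

The bound on $\mathbf I_k^{-1}$ transfers this convergence, in $L^1$, to the inverses. Finally, $\mathcal I^{-1}$ is Lipschitz in $S\in\mathcal K$, by Lemma 2.1(a) and positivity. This proves (b).

For (c), the Kunita–Watanabe inequality gives $d\langle p,Z\rangle=z(t)dt$, with $z$ predictable and $E\int|z|^2dt<\infty$. Put $z_n(t)=E[z(t)|\mathcal G_k]$ on $B_k$. Since $E[\phi(t)|\mathcal G_k]=0$,

$$E[\langle A,\xi_k\rangle\delta_kZ|\mathcal G_k]=2E\Big[\int_{B_k}\phi^\top(z-z_n)\,dt\Big|\mathcal G_k\Big].$$

By Cauchy–Schwarz, the sum in (c) is at most $C(E\int|z-z_n|^2dt)^{1/2}$. This tends to zero for simple predictable $z$, and hence for all $z$ by density. □

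PROOF OF LEMMA 3.3. Condition on $\mathcal F_1$. The paths of $p$ and $\Sigma$ are then fixed, and the design keeps its law.

For a fixed $S\in\mathcal K$, let $\rho_k(S)$ denote the weighting error with $S$ in place of $S_k$. Write $F=F_k(S;\Sigma-\bar\Sigma_k)$ and $\mathcal I=\mathcal I(a_k,S)$. The function $\Sigma-\bar\Sigma_k$ has integral zero over $B_k$, and $nh^2\le C$. Theorem 2.2 and Lemma 3.1 therefore give

$$|EF|\le C\omega_k,\qquad\|F\|_4\le C\sqrt L\,\omega_k,\qquad\|1_{E_k}L\mathbf I_k(S)^{-1}-\mathcal I^{-1}\|_4\le CL^{-1/2}.$$

Since $L\rho_k(S)=\mathcal I^{-1}F+(1_{E_k}L\mathbf I_k(S)^{-1}-\mathcal I^{-1})F$, we obtain, uniformly in $S$,

$$|E\rho_k(S)|\le C\omega_k/L,\qquad\|\rho_k(S)\|_2\le C\omega_k/\sqrt L .\tag{15}$$

Consider the sum over even $k$. By (M)(i), the joint law of the designs in the even cells is within $O(n^{-\infty})$, in total variation, of the product of its marginals. Under both laws the sum has $L^4$ norm at most $C\sum|g_k|$, because $|\rho_k|\le CD_k$. Passing to the product law thus changes its $L^2$ norm by at most $Cn^{-2}\sum|g_k|$.

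The pilot $S_k$ is a function of the design in $B_{k-2}$. Under the product law, (15) consequently bounds the conditional mean and conditional $L^2$ norm of $\rho_k$, given the designs in the earlier even cells. Split the sum into conditional means and martingale differences. This gives the asserted bound with $\omega_k$ in place of $w_k$.

The odd cells are treated in the same way. Taking the $L^2$ norm over $\mathcal F_1$ completes the proof. □

*Reduction to* (B). Let $\tau$ be the first time at which an eigenvalue of $\Sigma$ leaves $[\kappa^{-1},\kappa]$ or $\int_0^t|b|^2ds$ reaches $\kappa$. By (H), $P(\tau\le1)\to0$ as $\kappa\to\infty$. From time $\tau$ on, replace $b$ by 0 and $\Sigma$ by $\Sigma(\tau-)$, where $\Sigma(0-)=\mathrm{Id}$. This preserves the hypotheses of Section 4.

Girsanov's theorem now removes the drift. The density is $\mathcal F_1$-measurable, so the design keeps its law and its independence. Semi-martingales, convergence in probability and stable convergence are all preserved by this equivalent change of measure. By Lemma 3.1, restricting the pilots to $\mathcal K$ changes none of them, with probability tending to one.

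We may therefore assume (B). In Theorem 4.2, where the convergence is not asserted to be stable, we shall restore the drift explicitly.

PROOF OF THEOREM 4.1. A càdlàg path is continuous almost everywhere, so dominated convergence gives $h\sum_kw_k^2\to0$. By (7), the normalized error equals

$$\sqrt n\sum_k\langle g_k,\xi_k\rangle+\sqrt n\sum_k\langle g_k,\rho_k\rangle+\sqrt n\int_0^1\langle g,\bar\Sigma-\Sigma\rangle dt .\tag{16}$$

Since $g$ is Lipschitz, the last term is bounded by $C\sqrt n\,h^2\sum_k\omega_k=o_P(1)$.

The first term is a sum of martingale differences. By Lemma 3.2(a),(b), its conditional variances, summed up to time $t$, converge in probability to $\int_0^t\langle g,\mathcal I(s,\Sigma(s))^{-1}g\rangle ds$. The sum of its fourth moments is $O(h)$. By Lemma 3.2(c), its conditional covariation with any square integrable martingale tends to zero. These are the conditions of the stable limit theorem [14, Theorem IX.7.28], which gives the stated limit. Lemma 3.2(b) also gives the consistency of the variance estimator.

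It remains to show that the second term in (16) vanishes. In case (a), Lemma 3.3 bounds its $L^2$ norm by

$$C\Big(h\sum_kw_k^2\Big)^{1/2}+C\frac m{\sqrt n}\,h\sum_kw_k+o(1)\longrightarrow0 .$$

In case (b), write $\Sigma=X+X'$, with $X$ a semi-martingale and $X'$ Hölder. For a given pilot, $\rho_k$ is linear in $\Sigma$. The contribution of $X'$ is $O_P(\sqrt n\,h^\alpha)=o_P(1)$, by (11) and Lemma 2.1(a). Integration by parts shows that the contribution of $X$ to $\rho_k$ is

$$\int_{(a_k,a_{k+1}]}\Psi_k(s)\,dX(s),\qquad \Psi_k(s)H=\mathbf I_k(S_k)^{-1}F_k\Big(S_k;\big(1_{[s,a_{k+1})}-\tfrac{a_{k+1}-s}h\big)H\Big).\tag{17}$$

Here $\Psi_k$ is $\mathcal G_k$-measurable and $|\Psi_k|\le CD_k$. The contribution of $X$ to (16) is thus a stochastic integral whose integrand is bounded on the $k$th cell by $C\sqrt n\,hD_k$, and $\sqrt n\,h\to0$.

Decompose $X$ into a locally square integrable martingale and a process of finite variation. The $D_k$ are independent of $\mathcal F_1$ and have bounded moments. Conditioning on $\mathcal F_1$ shows that the bracket of the martingale integral and the total variation of the other integral both tend to zero in probability. Lenglart's inequality completes the proof. □

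PROOF OF THEOREM 4.2. Let $K_N$ be the Fejér kernel and put $\pi_k=\int_{B_k}K_N(t-s)ds$, so that $\widehat\Sigma^\lambda(t)=\sum_k\pi_k\widehat\Sigma_k$. These weights are nonnegative and sum to one. Since $Nh\to0$,

$$\sum_k\pi_k^2\sim\tfrac23Nh,\qquad\max_k\pi_k\le Nh,\qquad\sum_k\pi_k(|a_k-t|+h)^\gamma=O(N^{-\gamma}).$$

By Lemma 3.1,

$$\sum_k\pi_k\big(|\bar\Sigma_k-\Sigma(t)|+|\rho_k|\big)=O_P(N^{-\gamma})=o_P\big(\sqrt{N/n}\big).$$

Only $\sum\pi_k\xi_k$ remains. Put $t_\pm=t\pm N^{-1/2}$. The cells not contained in $[t_-,t_+]$ carry a vanishing fraction of $\sum\pi_k^2$, and may be dropped by Lemma 3.2(a). On the other cells $w_k\to0$ uniformly.

Multiply the remaining sum by $\sqrt{3n/(2N)}\,\mathcal I(t,\Sigma(t_-))^{1/2}$. This gives a martingale array whose conditional covariances sum to the identity in the limit, and whose fourth moments sum to $O(Nh)$. The martingale central limit theorem applies, and $\Sigma(t_-)\to\Sigma(t)$.

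To restore the drift, let $\mathcal E$ be the density process of the original measure with respect to the driftless one. The same martingale argument applies under the density $\mathcal E(t_-)$, because later conditional moments are unchanged and these densities are uniformly integrable. The array is measurable at time $t_+$, and $E|\mathcal E(t_+)-\mathcal E(t_-)|\to0$ because $\mathcal E$ is continuous. The limit therefore holds under the original measure. □

PROOF OF THEOREM 4.3. For even $k$ and $i\in\{k,k+1\}$, write $\widehat\Sigma_i-\Sigma(a_k)=x_i=\xi_i+y_i$. Then $|y_i|\le CD_i\omega_i$.

Doob's inequality and localization give $\sum\omega_i^2=O_P(1)$, and continuity gives $\max\omega_i\to0$. Conditioning on $\mathcal F_1$, we obtain $\sum|y_i|^2=O_P(1)$ and $\sum|y_i|^3=o_P(1)$. With Lemma 3.2(a) this yields $\max|x_i|=o_P(1)$.

Taylor's formula, with all derivatives evaluated at $\Sigma(a_k)$, gives

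$$\widehat\varphi-\int_0^1\varphi(\Sigma)dt=h\sum_{k\text{ even}}\Big(\sum_{i=k}^{k+1}\langle\nabla\varphi,\xi_i+\rho_i\rangle+\nabla^2\varphi[x_k,x_{k+1}]\Big)+O_P(L^{-3/2}+h).$$

The remainder is $o_P(n^{-1/2})$. The linear term has bounded predictable weights, so the proof of Theorem 4.1(b) applies to it and gives the stated limit.

We must show that $\sqrt n\,h\sum\nabla^2\varphi[x_k,x_{k+1}]\to0$. By (17),

$$y_{k+1}=\delta_k\Sigma+y'_{k+1},\qquad y'_{k+1}=\int_{B_{k+1}}\Psi'\,d\Sigma,$$

where $\Psi'$ is predictable and $|\Psi'|\le CD_{k+1}$. Put $\zeta_k=\sqrt n\,h\xi_k$. Lemma 3.2(a) gives $\|\max_k|\zeta_k|D_{k+1}\|_2\to0$. There are four terms.

1. The terms $[x_k,\xi_{k+1}]$ form a martingale with bracket at most $Ch\sum D_{k+1}|x_k|^2=o_P(1)$.
2. The terms $[y_k,y_{k+1}]$ contribute $O_P(\sqrt n\,h)=o_P(1)$.
3. The terms $[\xi_k,y'_{k+1}]$ form an integral against $\Sigma$ whose predictable integrand tends to zero uniformly in probability.
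4. In $\sum\nabla^2\varphi[\zeta_k,\delta_k\Sigma]$, the finite variation part of $\Sigma$ contributes $O_P(\max|\zeta_k|)$. Let $Z$ be the martingale part, localized to be square integrable. The conditional means of the corresponding summands have absolute sum tending to zero in $L^1$, by Lemma 3.2(c). By Davis's inequality, the centered sum has $L^1$ norm at most $CE[\max|\zeta_k|(\sum|\delta_kZ|^2)^{1/2}]+o(1)$, which tends to zero. □

PROOF OF THEOREM 5.1. Given the design, the returns are centered Gaussian with covariance $G(\Sigma)=G_{[0,1]}(\Sigma)$. Their information in a direction $f$ is

$$\mathcal J(\Sigma;f)=\tfrac12\operatorname{tr}\big(R(\Sigma)fR(\Sigma)f\big).$$

We claim that

$$E\Big|n^{-1}\mathcal J(\Sigma;f)-\int_0^1\langle f,\mathcal I_0f\rangle dt\Big|\to0.\tag{18}$$

The convergence is uniform over $\|\Sigma-\Sigma_0\|_\infty\le C/\log n$ and over $f$ with $\|f\|_\infty\le C$ and Lipschitz constant at most $CN$, whenever $1\le N=o(n)$.

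To see this, take cells of length $h$ with $1/n\ll h\ll1/N$. On each cell replace $\Sigma$ by $\Sigma_0(a_k)$ and $f$ by $f(a_k)$. By (9), this changes $\mathcal J$ by $o(1)\nu([0,1])$. Deleting the returns which lie in no cell changes it by $O(1/h)=o(n)$, by the rank bound. What remains is $\sum_k\langle f(a_k),\mathbf I_k(\Sigma_0(a_k))f(a_k)\rangle$, and (A)(ii) proves (18).

Let $\mu_i$ be the eigenvalues of $n^{-1/2}G(\Sigma_0)^{-1}G(f)$. Then $\max|\mu_i|\le C\|f\|_\infty/\sqrt n$ and $\frac12\sum\mu_i^2=\mathcal J(\Sigma_0;f)/n$. With variables $z_i$ which are independent standard normal given the design, the log-likelihood ratio is

$$\frac12\sum_i\Big[\frac{\mu_iz_i^2}{1+\mu_i}-\log(1+\mu_i)\Big]=\frac12\sum_i\mu_i(z_i^2-1)-\frac14\sum_i\mu_i^2+o_P(1).\tag{19}$$

The first term on the right is the score, which is linear in $f$. Lyapunov's theorem and (18) give local asymptotic normality.

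The derivative of $\theta$ is $f\mapsto\int\langle g,f\rangle dt$. For the inner product $\int\langle f,\mathcal I_0f'\rangle dt$ it is represented by $\mathcal I_0^{-1}g$, whose squared norm is $V_0$. The two lower bounds are therefore the convolution and local minimax theorems [25, Theorems 3.11.2 and 3.11.5].

Finally, the proofs of Theorems 4.1 and 4.3 apply along the sequence $\Sigma_{n,f}$. For deterministic volatility their bounds depend only on $\kappa$, the modulus of continuity, and the relevant Hölder and total variation norms. All of these are controlled uniformly in $n$. The ordinary martingale central limit theorem replaces the stable one, and regularity follows. □

PROOF OF THEOREM 5.2. *Upper bound.* All estimates below are uniform on $\Theta_n$, where $\max_kw_k\to0$. Let $\Lambda$ be the Fourier multiplier with weights $\lambda_l$, and regard $\xi$ and $\rho$ as step functions. Then

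$$\widehat\Sigma^\lambda-\Sigma=(\Lambda\Sigma-\Sigma)+\Lambda\xi+\Lambda(\bar\Sigma-\Sigma)+\Lambda\rho .$$

Parseval's identity gives $\|\Sigma(\cdot+s)-\Sigma\|_{L^2}\le C|s|^{\beta\wedge1}$ for periodic shifts. Hence $\|\bar\Sigma-\Sigma\|_{L^2}\le Ch^{\beta\wedge1}=o(\sqrt{N/n})$, and the third term is negligible.

The kernel of $\Lambda$ is a convex combination of Dirichlet kernels of degree at most $N$. Its $L^1$ norm is therefore $O(\log N)$, and its squared $L^2$ norm is $O(N)$. Lemma 3.3 gives, uniformly in $t$,

$$\|\Lambda\rho(t)\|_2\le C\max_kw_k\Big(\sqrt{N/n}+\frac{\log N}L\Big)+O(n^{-1})=o\big(\sqrt{N/n}\big).$$

The first term is deterministic. Since $1-\lambda_l\le|l/N|^\beta1_{\{|l|>\log N\}}$, its squared $L^2$ norm is at most $(\varrho+o(1))N^{-2\beta}$. The second term is centered. Since the $\xi_k$ are orthogonal and $|c_l(1_{B_k})|\le h$, Lemma 3.2 gives

$$E\|\Lambda\xi\|_{L^2}^2\le\sum_l\lambda_l^2\cdot h^2\sum_kE|\xi_k|^2\sim\frac{4\beta^2}{(\beta+1)(2\beta+1)}\frac{vN}n .$$

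By (8), these two contributions add up to the asserted risk.

*Lower bound.* We construct a Gaussian prior adapted to the local information. Fix a small $\eta>0$, and divide $[0,1)$ into intervals $J_j=[j/M,(j+1)/M)$. Let $A_{ji}$ be orthonormal eigenvectors of $\mathcal I_0(j/M)^{-1}$, with eigenvalues $v_{ji}$, and put $v_M=M^{-1}\sum_{j,i}v_{ji}$. Fix $M$ so large that

$$\mathcal I_0(t)\le(1+\eta)\mathcal I_0(j/M)\ \text{ on }J_j,\qquad |v_M/v-1|\le\eta .$$

Choose smooth functions $0\le\chi_j\le1$, supported in the interior of $J_j$, with $M\int\chi_j\ge1-\eta$.

For multiples $l$ of $M$ with $\eta N\le l<N$, consider the functions

$$\sqrt{2M}\,1_{J_j}(t)\cos(2\pi lt)A_{ji},\qquad\sqrt{2M}\,1_{J_j}(t)\sin(2\pi lt)A_{ji}.$$

They form an orthonormal system $(e_\mu)$. Put $\psi_\mu=\chi_je_\mu$. The Fourier coefficients of $\chi_j$ decay rapidly, so uniformly in $\mu$,

$$\langle\psi_\mu,e_\mu\rangle_{L^2}\ge1-\eta-o(1),\qquad\|\psi_\mu\|_{L^2}\le1,\qquad|\psi_\mu|_\beta^2\le(1+o(1))l^{2\beta}.$$

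Let $f_x=\sum_\mu x_\mu\psi_\mu$, where the $x_\mu$ are independent centered Gaussian variables with variances

$$s_\mu^2=(1-\eta)\frac{v_{ji}}n\big((N/l)^\beta-1\big).$$

We first check that $\Sigma_0+f_x\in\Theta_n$ with probability $1-O(n^{-\infty})$. By Riemann summation and (8),

$$E|f_x|_\beta^2\le(1-\eta+o(1))\frac{2v_MN^{2\beta+1}}n\int_0^1(y^\beta-y^{2\beta})dy\le(1-\eta^2+o(1))\varrho .$$

Multiplication by $\chi_j$ is bounded on Sobolev spaces, so $|f_x|_\beta\le CN^\beta|x|$. Also $s_\mu^2\le C/n$. As a function of the standardized coordinates, $|f_x|_\beta$ is therefore Lipschitz with constant $CN^\beta/\sqrt n\le C'N^{-1/2}$. Gaussian concentration gives $P(|f_x|_\beta^2>\varrho)\le e^{-cN}$.

Moreover, $f_x(t)$ and $f_x'(t)$ are Gaussian with variances $O(N/n)$ and $O(N^3/n)$. The inequality $\|f\|_\infty^q\le\int|f|^q+q\int|f|^{q-1}|f'|$ gives $E\|f_x\|_\infty^q\le C_qN(N/n)^{q/2}$. Hence $P(\|f_x\|_\infty>1/\log n)=O(n^{-\infty})$.

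To define the model for every $x$, take a smooth compactly supported map $\Upsilon:\mathbb S\to\mathbb S$ which is the identity on a neighborhood of the unit ball. Generate the data from

$$\Sigma_x(t)=\Sigma_0(t)+\Upsilon\big(f_x(t)\log n\big)/\log n .$$

Outside an event of prior probability $O(n^{-\infty})$, we have $\Sigma_x=\Sigma_0+f_x\in\Theta_n$ and $\partial\Sigma_x/\partial x_\mu=\psi_\mu$. This derivative is always bounded, so the information for $x_\mu$ is always at most $C\nu([0,1])$. By (18), its average over the prior and the design is at most $(1+\eta+o(1))n/v_{ji}$.

By pointwise projection we may assume that the estimator $T$ is bounded. Its maximal risk is then at least $E\|T-\Sigma_0-f_x\|_{L^2}^2-O(n^{-\infty})$. The van Trees inequality [9], in the coordinate $x_\mu$, gives for large $n$

$$E\langle T-\Sigma_0-f_x,e_\mu\rangle_{L^2}^2\ge\frac{\langle\psi_\mu,e_\mu\rangle_{L^2}^2}{(1+2\eta)n/v_{ji}+s_\mu^{-2}}\ge(1-C\eta)\frac{v_{ji}}n\big(1-(l/N)^\beta\big),$$

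with an absolute constant $C$. Summing over $\mu$ and using Bessel's inequality, we bound the maximal risk from below by

$$(1-C\eta-o(1))\frac{2v_MN}n\int_\eta^1(1-y^\beta)\,dy .$$

Letting $\eta\to0$ finishes the proof. □

PROOF OF REMARK 5.3. At $S=\mathrm{Id}$ we have $R=\mathsf P$, so $\mathbf I_J$ multiplies the entry $H^{ij}$ by $\frac12\operatorname{tr}(\mathsf P_i\mathsf P_j)$. The efficient variance for $\int\Sigma^{12}dt$ is thus the reciprocal of $\lim n^{-1}E\operatorname{tr}(\mathsf P_1\mathsf P_2)$, computed on $[0,1]$.

The kernel of $\mathsf P_j$ equals $1/|I_r|$ on $I_r\times I_r$. For a Poisson process of rate one, its mean at distance $x$ from the diagonal is

$$e^{-x}E\frac1{x+\tau_1+\tau_2}=\int_1^\infty e^{-xy}y^{-2}dy,$$

where $\tau_1,\tau_2$ are independent standard exponential variables. By independence of the two assets' trading times, the limit equals

$$2\int_1^\infty\!\!\int_1^\infty\frac{dy\,dz}{y^2z^2(y+z)}=2\int_0^1\!\!\int_0^1\frac{yz}{y+z}\,dy\,dz=\frac43(1-\log2).\qquad\square$$

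PROOF OF THEOREM 5.4. For this design, $n^{-1}\operatorname{tr}(\mathsf P_1\mathsf P_2)\to\vartheta^2+(1-\vartheta)^2$. As in the preceding proof, this identifies $V_0$.

Let $\alpha>1/2$. The lower bound is Theorem 5.1. For the upper bound choose $m$ with $m^\alpha/\sqrt n\to\infty$. By Lemmas 3.1 and 3.2, uniformly on the Hölder ball, the weighting error has $L^2$ norm $O(h^\alpha)=o(n^{-1/2})$, and the martingale term has variance $(V_0+O(\delta)+o(1))/n$.

Let $\alpha<1/2$. The Hayashi–Yoshida estimator on $[0,1]$ is unbiased for every deterministic $\Sigma$. Its variance has the form $2\operatorname{tr}(Q\Sigma Q\Sigma)$ for a fixed symmetric operator $Q$. At $\Sigma=\mathrm{Id}$ this equals $\sum'|I_r||I_s|\sim2/n$, and on the ball it is larger by a factor of at most $1+C\delta$. This gives the upper bound.

For the lower bound, choose a smooth 1-periodic function $\psi$ with $\int_0^\vartheta\psi=\int_\vartheta^1\psi=\frac12$. Consider the submodel

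$$\Sigma^{11}=\Sigma^{22}=1,\qquad\Sigma^{12}(t)=x\,n^{-1/2}\psi(nt),\qquad x\in\mathbb R .$$

For fixed $x$, its $C^\alpha$ distance from $\mathrm{Id}$ is $O(n^{\alpha-1/2})$, which tends to zero. The target equals $x/\sqrt n$. The information for $x$ at $x=0$ is

$$\frac1n\sum\nolimits'\frac{\big(\int_{I_r\cap I_s}\psi(nt)\,dt\big)^2}{|I_r||I_s|}\longrightarrow\frac12 .$$

Expansion (19) needs only a bounded direction and convergent information, so this submodel is locally asymptotically normal. The local minimax theorem gives the lower bound 2. □
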